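\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\fun}{\mathsf{T}}
\newcommand{\psf}{\mathcal{P}}
\newcommand{\mon}{\mathcal{M}}
\newcommand{\MSO}{\mathtt{MSO}}
\newcommand{\muML}{\mu\mathtt{ML}}
\newcommand{\SO}{\mathtt{1SO}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\sr}{\mathsf{sr}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of expressive completeness]
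{A short proof of expressive completeness for coalgebraic modal $\mu$-calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enqvist, Seifan and Venema showed that the coalgebraic $\mu$-calculus is the
bisimulation-invariant fragment of coalgebraic monadic second-order logic
whenever the type functor admits adequate uniform constructions. We give a
short proof of their theorem, without alternating automata or games. A single
proposition relates the runs of a nondeterministic automaton to a nested
fixpoint. Applied to trees it yields complementation, and applied to arbitrary
models it yields the $\mu$-calculus formula. The only result we import from
automata theory is determinization on streams. As applications of the method,
we prove the characterization for all functors that preserve weak pullbacks,
and we obtain a short proof of the corresponding theorem for the monotone
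$\mu$-calculus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Logic, bisimulation and coalgebra}

Our purpose is to simplify the proof of the coalgebraic Janin-Walukiewicz
Theorem. The classical theorem \cite{JW} states that a property of Kripke
models can be expressed in the modal $\mu$-calculus exactly when it is
bisimulation invariant and definable in monadic second-order logic. If Kripke
models are replaced by coalgebras for a set functor $\fun$ \cite{Rutten}, and
the modalities by predicate liftings \cite{Pattinson}, one arrives at the
coalgebraic $\mu$-calculus $\muML_\fun$ \cite{CKP}. Enqvist, Seifan and Venema
\cite{ESV15,ESV} introduced a matching second-order logic $\MSO_\fun$ and
proved the following result.

\begin{thm}[Coalgebraic Bisimulation Invariance]\label{t:main}
Suppose that the set functor $\fun$ admits an adequate uniform construction for
each finite set of second-order one-step formulas. Then
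\[ \MSO_\fun/{\sim} \;\equiv\; \muML_\fun . \]
\end{thm}

The hypothesis is recalled in Section~\ref{s:background}. For Kripke models it
is met by making infinitely many copies of each successor.

\subsection{Automata and games}

The proof in \cite{ESV} builds on \cite{Walukiewicz,Venema}. Formulas are
translated into alternating automata, whose semantics is an acceptance game.
For negation, the automata are made monotone and then dualized. For
quantification, a simulation theorem makes their transitions disjunctive, after
which winning strategies can be made separating. A uniform translation then
produces a modal automaton, and strategies are transferred in both directions
between a model and its unravelling. Three substantial theorems are imported:
positional determinacy of parity games, determinization of stream automata, and
the equivalence of modal automata with $\muML_\fun$ \cite{FLV}.

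Blumensath's recent treatment of trees with structured successor sets
\cite{Blumensath} also goes through alternating automata and parity games. A
direct translation of formulas, using bisimulation quantifiers, was proposed by
Enqvist and Venema, but withdrawn in the corrected version of \cite{EV}.

\subsection{Runs, refutations and fixpoints}

We use nondeterministic automata only, so that a run is just a labelling of a
tree and the quantifier step is immediate. Two tasks remain: to complement an
automaton, and to turn it into a fixpoint formula. The point of this paper is
that they are the same task. Proposition~\ref{p:key} shows, by a cycle of three
short implications, that the following are equivalent:
\begin{itemize}
\item the automaton accepts the unravelling of a pointed model;
\item the point lies in a certain nested fixpoint, computed in the model itself;
\item the unravelling has no \emph{refutation}, which is a labelling of another kind.
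\end{itemize}
Refutations are the runs of a second automaton, and this gives complementation.
Under the hypothesis of Theorem~\ref{t:main}, the nested fixpoint is a formula
of $\muML_\fun$. Of the three imported theorems we keep only determinization.
The proof of Theorem~\ref{t:main} occupies
Sections~\ref{s:fix}--\ref{s:inv}.

The ingredients have a history. Our lemma on fixpoints is positional
determinacy \cite{EJ,Mostowski} in fixpoint form, and its proof is the ordinal
argument of \cite{SE,EJ}; similar witnesses for finite lattices appear in
\cite{HS}. Complementing an automaton by guessing the opponent's strategy goes
back to Gurevich and Harrington \cite{GH} (see \cite{Thomas}), and labelling
nodes by relations is familiar from simulation theorems \cite{MS,Walukiewicz}.
The unravelling, and the predicate lifting obtained from an adequate
construction, are those of \cite{ESV}. Our contribution to
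Theorem~\ref{t:main} is the argument that lets one proposition replace the
intermediate constructions listed above.

\subsection{Beyond uniform constructions}

The new proof needs little from a uniform construction, and in
Section~\ref{s:beyond} we exploit this. Instead of evaluating a one-step
formula in one chosen cover, we ask whether it holds in \emph{cofinally many}
covers, as in the density clause of weak forcing. This gives a result that we
have not found in the literature.

\begin{thm}\label{t:wpb}
If $\fun$ preserves weak pullbacks, then $\MSO_\fun/{\sim} \equiv \muML_\fun$.
\end{thm}

The same idea reproves the characterization of the monotone $\mu$-calculus from
\cite{ESVmon,ESV}, with no Ehrenfeucht-Fra\"iss\'e argument and no detour
through global modalities.

\begin{thm}\label{t:mon}
Over monotone neighborhood models,
$\MSO_{\{\Box\}}/{\sim} \equiv \muML_{\{\Box\}}$.
\end{thm}

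\section{Some technical background}\label{s:background}

The logics and the notion of adequacy are those of \cite{ESV}. Throughout,
$\fun$ is an endofunctor on $\mathbf{Set}$ and $\Var$ is an infinite set of
variables. For a valuation $U : A \to \psf X$ and a map $h : X' \to X$ we put
\[ U^\dagger(x) = \{a \mid x \in U(a)\}, \qquad U_{[h]}(a) = h^{-1}(U(a)). \]
A set $Y \subseteq A \times X$ is identified with the valuation
$a \mapsto \{x \mid (a,x) \in Y\}$, and a map $f : X \to A$ with the valuation
$a \mapsto f^{-1}(a)$.

\subsection{Models and logics}

A \emph{model} is a triple $\bbS = (S,\sigma,V)$ with $\sigma : S \to \fun S$
and $V : \Var \to \psf S$. A \emph{morphism} $f : \bbS \to \bbS'$ is a map with
$\sigma' \circ f = \fun f \circ \sigma$ and $V = V'_{[f]}$. Two points are
\emph{behaviourally equivalent}, written $\sim$, if morphisms into a common
model identify them. A formula is \emph{(bisimulation) invariant} if equivalent
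points agree on it.

A \emph{predicate lifting} over a finite set $A$ is a family of maps
$\lambda_X : (\psf X)^A \to \psf\fun X$ that is \emph{natural}:
\[ \alpha \in \lambda_X(U_{[f]}) \iff \fun f(\alpha) \in \lambda_Y(U)
   \qquad (f : X \to Y,\ U : A \to \psf Y). \]
It is \emph{monotone} if each $\lambda_X$ preserves inclusions. Its dual
$\lambda^d$ is obtained by complementing the arguments and the value. After
ordering $A$, we treat $\lambda$ as an $|A|$-place operator. For a set
$\Lambda$ of monotone predicate liftings, the languages $\muML_\Lambda$ and
$\MSO_\Lambda$ are given, respectively, by
\begin{align*}
\psi &::= p \mid \neg p \mid \psi \vee \psi \mid \psi \wedge \psi \mid
  \lambda(\psi_1,\dots,\psi_k) \mid \lambda^d(\psi_1,\dots,\psi_k) \mid
  \mu p.\psi \mid \nu p.\psi,\\
\phi &::= \sr(p) \mid p \subseteq q \mid \lambda(p,q_1,\dots,q_k) \mid
  \neg\phi \mid \phi \vee \phi \mid \exists p.\phi,
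\end{align*}
where $\lambda \in \Lambda$ and fixpoint variables occur only positively.
Formulas are evaluated at a point $s$ of a model, and $\|\psi\|$ denotes the
truth set of $\psi$. The nonstandard clauses are these:
\begin{itemize}
\item $\lambda(\psi_1,\dots,\psi_k)$ holds iff
  $\sigma(s) \in \lambda_S(\|\psi_1\|,\dots,\|\psi_k\|)$, and likewise for $\lambda^d$;
\item $\sr(p)$ holds iff $V(p) = \{s\}$, and $p \subseteq q$ holds iff
  $V(p) \subseteq V(q)$;
\item $\lambda(p,q_1,\dots,q_k)$ holds iff
  $\sigma(u) \in \lambda_S(V(q_1),\dots,V(q_k))$ for every $u \in V(p)$.
\end{itemize}
The subscript $\fun$ means that $\Lambda$ consists of all monotone predicate
liftings. We write $\MSO_\Lambda/{\sim}$ for the set of invariant formulas, and
$\equiv$ for equal expressive power. The easy half of all three theorems is the
following.

\begin{prop}\label{p:easy}
Each $\psi \in \muML_\Lambda$ is invariant and is equivalent to a formula of
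$\MSO_\Lambda$.
\end{prop}

\begin{proof}
For a morphism $f : \bbS \to \bbS'$, induction on $\psi$ gives
$\|\psi\|_{\bbS} = f^{-1}\|\psi\|_{\bbS'}$. Here naturality handles the
modalities, and $f^{-1}$ commutes with the ordinal approximants of fixpoints
because it preserves unions and intersections.

Next, ``$r = \|\psi\|$'' is expressible in $\MSO_\Lambda$, again by induction.
Inclusion and set quantifiers define the Boolean operations, as well as the
least or greatest set with a definable property. The set
$\|\lambda(\psi_1,\dots,\psi_k)\|$ is the greatest $p$ satisfying
$\lambda(p,q_1,\dots,q_k)$ with $q_i = \|\psi_i\|$, and duals reduce to this by
complementation. A fixpoint formula denotes the least or greatest $p$ with
$p = \|\psi\|$. Finally, $\psi$ is equivalent to
$\exists r \exists q\,(r = \|\psi\| \wedge \sr(q) \wedge q \subseteq r)$.
\end{proof}

\subsection{One-step formulas and uniform constructions}

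A \emph{one-step frame} is a pair $(X,\alpha)$ with $\alpha \in \fun X$. Adding
a valuation $U : A \to \psf X$ gives a \emph{one-step model}. A \emph{cover}
$h : (X',\alpha') \to (X,\alpha)$ is a map $h : X' \to X$ with
$\fun h(\alpha') = \alpha$. In this case we also call $(X',\alpha',U_{[h]})$ a
cover of $(X,\alpha,U)$. The \emph{second-order one-step formulas} are given by
\[ \delta ::= a \subseteq b \mid \lambda(a_1,\dots,a_k) \mid \neg\delta \mid
   \delta \vee \delta \mid \exists a.\delta, \]
with $\lambda$ a monotone predicate lifting. The quantifier ranges over subsets
of $X$, and $(X,\alpha,U) \Vdash \lambda(a_1,\dots,a_k)$ iff
$\alpha \in \lambda_X(U(a_1),\dots,U(a_k))$. We write $\SO(A)$ for the set of
such formulas with free variables in $A$.

\begin{conv}
Singletons and Boolean operations are definable from $\subseteq$. One-step
formulas can therefore quantify over elements of $X$. They can also quantify
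over maps from $X$ to a fixed finite set $B$, since these are $B$-indexed
partitions. We will describe such formulas in words.
\end{conv}

\begin{defi}
A \emph{uniform construction} assigns a cover
$h_\alpha : (X_*,\alpha_*) \to (X,\alpha)$ to each one-step frame. It is
\emph{adequate} for $\Gamma \subseteq \SO(A)$ if
\begin{equation}\tag{$\star$}
(X_*,\alpha_*,U_{[f \circ h_\alpha]}) \Vdash \delta \iff
(Y_*,\beta_*,U_{[h_\beta]}) \Vdash \delta
\end{equation}
for all $\delta \in \Gamma$, all covers $f : (X,\alpha) \to (Y,\beta)$ and all
$U : A \to \psf Y$.
\end{defi}

\subsection{Two classical facts}

A \emph{priority map} on a set $W$ is a map $\Omega : W \to \{1,\dots,n\}$. An
infinite sequence in $W$ is \emph{even} or \emph{odd} according to the parity
of the largest priority that occurs infinitely often. A \emph{stream automaton}
is a finite automaton with a priority map on its states. It accepts an infinite
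word if some run on that word from an initial state is even.

\begin{fact}[McNaughton \cite{McNaughton}; for the parity form see \cite{Thomas}]
\label{f:det}
For every stream automaton there is a deterministic one accepting the same
words. Hence, by adding $1$ to its priorities, there is a deterministic one
accepting exactly the other words.
\end{fact}

\begin{fact}[Beki\v{c}; see \cite{AN}]\label{f:bekic}
Let $(f,g)$ be a monotone map from a product of two complete lattices to
itself, and let $\eta \in \{\mu,\nu\}$. The $\eta$-fixpoint of $(f,g)$ has the
components $\eta x.f(x,\eta y.g(x,y))$ and $\eta y.g(\eta x.f(x,y),y)$.
\end{fact}

By induction on the number of equations, it follows that the least and greatest
solutions of a finite system of positive $\muML_\Lambda$-equations are
definable componentwise in $\muML_\Lambda$. Parameters that occur positively in
the system occur positively in the defining formulas.

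\section{Nested fixpoints}\label{s:fix}

We first show that membership in a nested fixpoint can be witnessed by a graph.
For a relation $E$ we write $E[w] = \{v \mid w \mathrel{E} v\}$.

\begin{lem}\label{l:nested}
Let $G : (\psf W)^n \to \psf W$ be monotone, let
$\eta_1,\dots,\eta_n \in \{\mu,\nu\}$, and let
\[ N = \eta_n Y_n \cdots \eta_1 Y_1.\, G(Y_1,\dots,Y_n). \]
There are relations $E_1,\dots,E_n \subseteq N \times N$ such that
\begin{enumerate}
\item $w \in G(E_1[w],\dots,E_n[w])$ for every $w \in N$;
\item on every infinite path
  $w_0 \mathrel{E_{i_0}} w_1 \mathrel{E_{i_1}} w_2 \cdots$, the largest index
  $i$ that occurs infinitely often has $\eta_i = \nu$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $n$, the case $n = 0$ being trivial. Put
\[ H(Y) = \eta_{n-1} Y_{n-1} \cdots \eta_1 Y_1.\, G(Y_1,\dots,Y_{n-1},Y). \]
For each $Y$, the induction hypothesis for $G(-,\dots,-,Y)$ gives relations
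$E^Y_1,\dots,E^Y_{n-1}$ on $H(Y)$.

If $\eta_n = \nu$, then $N = H(N)$. Take $E_i = E^N_i$ for $i < n$, and
$E_n = N \times N$. Then (1) holds. An infinite path either uses the index $n$
infinitely often or has a tail to which the induction hypothesis applies, so
(2) holds too.

If $\eta_n = \mu$, then $N$ is the union of the approximants
$N_\xi = \bigcup_{\zeta < \xi} H(N_\zeta)$. For $w \in N$ let $r(w)$ be the
least ordinal $\xi$ with $w \in H(N_\xi)$, and for this $\xi$ put
\[ E_i[w] = E_i^{N_\xi}[w] \quad (i < n), \qquad E_n[w] = N_\xi . \]
Again (1) holds. The rank $r$ never increases along an edge, and it decreases
along $E_n$. So every infinite path has a tail of constant rank $\xi$, which
uses only the relations $E_i^{N_\xi}$ with $i < n$. The induction hypothesis
gives (2).
\end{proof}

\begin{defi}
Let $\Omega : W \to \{1,\dots,n\}$ be a priority map and let
$F : \psf W \to \psf W$ be monotone. With $\eta_i = \nu$ for even $i$ and
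$\eta_i = \mu$ for odd $i$, define
\[ \fix(F) = \eta_n Y_n \cdots \eta_1 Y_1.\,
   \{w \mid w \in F(Y_{\Omega(w)})\}. \]
\end{defi}

\begin{lem}[Witnesses]\label{l:witness}
There are a relation $E$ on $\fix(F)$ and a relation $D$ on
$W \setminus \fix(F)$ such that
\begin{enumerate}
\item $w \in F(E[w])$ for all $w \in \fix(F)$, and every infinite $E$-path is even;
\item $w \notin F(W \setminus D[w])$ for all $w \notin \fix(F)$, and every
  infinite $D$-path is odd.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply Lemma~\ref{l:nested} and put $E[w] = E_{\Omega(w)}[w]$. By De
Morgan's laws, $W \setminus \fix(F)$ is the nested fixpoint of
$\{w \mid w \notin F(W \setminus Y_{\Omega(w)})\}$ with $\mu$ and $\nu$
interchanged. So (2) follows in the same way.
\end{proof}

\section{Automata for coalgebraic $\MSO$}\label{s:aut}

\subsection{Trees and unravellings}

\begin{defi}
A \emph{covered model} is a model $\bbS$ together with a cover
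$h_s : (X_s,\alpha_s) \to (S,\sigma(s))$ for each $s \in S$. It is a \emph{tree
model} if $S$ is a prefix-closed set of finite sequences containing the empty
sequence $\eps$, and for all $t \in S$ we have $X_t = \{x \mid tx \in S\}$ and
$h_t(x) = tx$.
\end{defi}

The \emph{unravelling} of a covered model $\bbS$ at $s$ is the following tree
model $\bbT$, which we define together with a map $e : T \to S$. Put
$e(\eps) = s$. A node $t$ has the one-step frame $(X_{e(t)},\alpha_{e(t)})$ and
satisfies the same variables as $e(t)$. Its children are the nodes $tx$ with
$x \in X_{e(t)}$, and $e(tx) = h_{e(t)}(x)$. The coalgebra map of $\bbT$ is
necessarily $t \mapsto \fun h_t(\alpha_t)$. Since $e \circ h_t = h_{e(t)}$, the
map $e$ is a morphism, so
\[ (\bbT,\eps) \sim (\bbS,s). \]
Note that a tree model is its own unravelling at $\eps$.

\subsection{Runs and refutations}

Fix a finite set $P \subseteq \Var$. The \emph{colour} of a point $s$ is
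$\col(s) = V^\dagger(s) \cap P$.

\begin{defi}
An \emph{automaton} $\bbA = (A,\Delta,\Omega,I)$ consists of a finite set $A$
of states, a map $\Delta : A \times \psf P \to \SO(A)$, a priority map $\Omega$
on $A$, and a set $I \subseteq A$. A \emph{move} for a state $a$ at a point $s$
of a covered model is a map $f : X_s \to A$ with
\[ (X_s,\alpha_s,f) \Vdash \Delta(a,\col(s)). \]
A \emph{run from $a$} on a tree model $\bbT$ is a map $\rho : T \to A$ with
$\rho(\eps) = a$, such that $x \mapsto \rho(tx)$ is a move for $\rho(t)$ at
every node $t$, and $\rho$ is even along every infinite branch. The automaton
\emph{accepts} $\bbT$ if it has a run from a state in $I$.
\end{defi}

A refutation answers each move by pointing to a child.

\begin{defi}
A \emph{refutation} of $\bbA$ on $\bbT$ assigns a relation
$R_t \subseteq A \times A$ to each node $t$, in such a way that
$R_\eps = I \times I$ and
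\begin{itemize}
\item[(R1)] for every $t$, every $a$ in the range $\ran(R_t)$ and every move
  $f$ for $a$ at $t$, there is an $x \in X_t$ with $(a,f(x)) \in R_{tx}$;
\item[(R2)] for every infinite branch $t_0 t_1 \cdots$, every sequence
  $a_0 a_1 \cdots$ with $(a_i,a_{i+1}) \in R_{t_{i+1}}$ for all $i$ is odd.
\end{itemize}
\end{defi}

Given a covered model $\bbS$, let $W = A \times S$, give $(a,s)$ the priority
$\Omega(a)$, and define a monotone operator on $\psf W$ by
\[ F_\bbS(Y) = \{(a,s) \mid \text{some move $f$ for $a$ at $s$ has }
   (f(x),h_s(x)) \in Y \text{ for all } x \in X_s\}. \]

\begin{prop}\label{p:key}
Let $\bbT$ be the unravelling of a covered model $\bbS$ at $s$. The following
are equivalent:
\begin{enumerate}
\item $(a,s) \in \fix(F_\bbS)$ for some $a \in I$;
\item $\bbA$ accepts $\bbT$;
\item $\bbA$ has no refutation on $\bbT$.
\end{enumerate}
\end{prop}

\begin{proof}
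Let $E$ and $D$ be the witnesses for $F_\bbS$ from Lemma~\ref{l:witness}. Note
that the moves at a node $t$ of $\bbT$ are exactly the moves at $e(t)$.

$(1) \Rightarrow (2)$. For each $w = (b,u) \in \fix(F_\bbS)$ we have
$w \in F_\bbS(E[w])$. So we may choose a move $f_w$ for $b$ at $u$ with
$w \mathrel{E} (f_w(x),h_u(x))$ for all $x \in X_u$. Put $\rho(\eps) = a$ and
$\rho(tx) = f_{(\rho(t),e(t))}(x)$. Along any branch the pairs
$(\rho(t),e(t))$ form an $E$-path. Hence $\rho$ is well defined and is a run.

$(2) \Rightarrow (3)$. Suppose that we have both a run $\rho$ from a state in
$I$ and a refutation. Then $\rho(\eps) \in \ran(R_\eps)$. Whenever
$\rho(t) \in \ran(R_t)$, condition (R1) gives a child $tx$ with
$(\rho(t),\rho(tx)) \in R_{tx}$, and in particular $\rho(tx) \in \ran(R_{tx})$.
Repeating this produces an infinite branch along which $\rho$ is odd by (R2), a
contradiction.

$(3) \Rightarrow (1)$. Suppose that (1) fails. Put $R_\eps = I \times I$ and
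\[ R_{tx} = \{(a,b) \mid (a,e(t)) \mathrel{D} (b,e(tx))\}. \]
If $a \in \ran(R_t)$, then $w = (a,e(t))$ lies outside $\fix(F_\bbS)$, so
$w \notin F_\bbS(W \setminus D[w])$. This says that every move $f$ for $a$ at
$t$ has an $x$ with $w \mathrel{D} (f(x),e(tx))$, which is (R1). A sequence as
in (R2) gives the $D$-path $(a_i,e(t_i))_{i<\omega}$, and is therefore odd. So
we have a refutation.
\end{proof}

\subsection{From formulas to automata}

\begin{thm}\label{t:aut}
For each $\phi \in \MSO_\fun$ whose free and bound variables lie in $P$, there
is an automaton that accepts a tree model $\bbT$ iff $(\bbT,\eps) \Vdash \phi$.
\end{thm}

\begin{proof}
We proceed by induction on $\phi$.

\emph{Atomic formulas.} Take $A = \psf P$, with all priorities equal to $2$,
and put $\Delta(a,c) = \bot$ for $a \neq c$. The only possible run is then
$t \mapsto \col(t)$. It remains to specify $I$ and the condition $\Delta(c,c)$
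on a move $f$.
\begin{itemize}
\item For $p \subseteq q$: let $I = A$, and let $\Delta(c,c)$ be $\bot$ if
  $p \in c$ and $q \notin c$, and $\top$ otherwise.
\item For $\sr(p)$: let $I = \{c \mid p \in c\}$, and let $\Delta(c,c)$ say
  that $p \notin f(x)$ for all $x$.
\item For $\lambda(p,q_1,\dots,q_k)$: let $I = A$. If $p \notin c$, let
  $\Delta(c,c)$ be $\top$. Otherwise let it say that
  $\alpha \in \lambda_X(Z_1,\dots,Z_k)$, where $Z_i = \{x \mid q_i \in f(x)\}$.
  This is correct by naturality of $\lambda$ along the maps $h_t$.
\end{itemize}

\emph{Disjunction.} Take the disjoint union of the two automata, and add to
each transition the condition that the move stays within its own component.

\emph{Quantification.} For $\exists p$, replace $\Delta(a,c)$ by
$\Delta(a,c \cup \{p\}) \vee \Delta(a,c \setminus \{p\})$. A run gives each
node just one state, so the value of $p$ can be chosen node by node according
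to the disjunct that holds. Thus the runs of the new automaton are exactly the
runs of the old one under the various values of $p$.

\emph{Negation.} A tree model is its own unravelling. By
Proposition~\ref{p:key}, it therefore suffices to find an automaton that
accepts the tree models on which $\bbA$ has a refutation.

Consider the stream automaton over $\psf(A \times A)$ that has the states and
priorities of $\bbA$, has all states initial, and may pass from $a$ to $b$ on
reading $R$ iff $(a,b) \in R$. Condition (R2) says that it rejects
$R_{t_1} R_{t_2} \cdots$. By Fact~\ref{f:det}, the rejected words are the
language of a deterministic stream automaton, say with initial state $z_0$ and
transition function $d$.

The new automaton has as its states the pairs $(R,z)$ of a relation on $A$ and
a state of this deterministic automaton. The priority of $(R,z)$ is that of
$z$, and the initial state is $(I \times I,z_0)$. The transition formula for
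$(R,z)$ and $c$ says of a map $x \mapsto (R_x,z_x)$ that
\begin{itemize}
\item $z_x = d(z,R_x)$ for all $x$, and
\item for each $a \in \ran(R)$ and each $f : X \to A$ satisfying $\Delta(a,c)$,
  there is an $x$ with $(a,f(x)) \in R_x$.
\end{itemize}
The second clause is (R1). By the first, the second components along a branch
form the run of the deterministic automaton on $R_{t_1} R_{t_2} \cdots$, so the
parity condition is (R2). Hence the first components of the runs from the
initial state are exactly the refutations of $\bbA$.
\end{proof}

\section{Bisimulation invariance}\label{s:inv}

Fix an invariant formula $\phi \in \MSO_\fun$, let $P$ be its set of variables,
and let $\bbA$ be the automaton given by Theorem~\ref{t:aut}. For $a \in A$ and
$c \subseteq P$, let $\delta_{a,c} \in \SO(A)$ be the formula that holds in
$(X,\alpha,U)$ iff
\[ \text{some $f : X \to A$ satisfies $\Delta(a,c)$ and has $x \in U(f(x))$ for
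   all $x \in X$.} \]
This formula is monotone in $U$. By definition, in any covered model
\begin{equation}\label{e:F}
(a,s) \in F_\bbS(Y) \iff
(X_s,\alpha_s,Y_{[h_s]}) \Vdash \delta_{a,\col(s)} .
\end{equation}

\begin{lem}\label{l:formula}
Let $\lambda_{a,c}$, for $a \in A$ and $c \subseteq P$, be monotone predicate
liftings over $A$. On each model define
\[ F(Y) = \{(a,s) \mid \sigma(s) \in (\lambda_{a,\col(s)})_S(Y)\}. \]
There is a formula $\psi \in \muML_\fun$ that holds at a point $s$ of any model
iff $(a,s) \in \fix(F)$ for some $a \in I$. If each $\lambda_{a,c}$ is defined
by a positive formula of $\muML_\Lambda$, we may take $\psi \in \muML_\Lambda$.
\end{lem}

\begin{proof}
Represent each $Y_i \subseteq A \times S$ by fresh variables
$(y^i_b)_{b \in A}$. The $a$-component of the set
$\{w \mid w \in F(Y_{\Omega(w)})\}$ is then defined by
\[ \bigvee_{c \subseteq P} \Bigl( \bigwedge_{p \in c} p \;\wedge
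   \bigwedge_{p \in P \setminus c} \neg p \;\wedge\;
   \lambda_{a,c}\bigl((y^{\Omega(a)}_b)_{b \in A}\bigr) \Bigr). \]
Applying Fact~\ref{f:bekic} to each of the $n$ fixpoint operators gives a
formula for each component of $\fix(F)$. Take the disjunction over $a \in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:easy}, we only need to express $\phi$ in $\muML_\fun$.
Take a uniform construction that is adequate for the finitely many formulas
$\delta_{a,c}$, and put
\[ \alpha \in (\lambda_{a,c})_X(U) \iff
   (X_*,\alpha_*,U_{[h_\alpha]}) \Vdash \delta_{a,c} . \]
Each $\lambda_{a,c}$ is monotone because $\delta_{a,c}$ is, and its naturality
is exactly condition $(\star)$. Let $F$ and $\psi$ be given by
Lemma~\ref{l:formula}.

Given a model $\bbS$, equip each point $u$ with the cover that the construction
assigns to $(S,\sigma(u))$. Then $F = F_\bbS$ by \eqref{e:F}. If $\bbT$ is the
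unravelling at $s$, we get
\begin{align*}
(\bbS,s) \Vdash \phi
 &\iff (\bbT,\eps) \Vdash \phi && \text{(invariance)}\\
 &\iff \bbA \text{ accepts } \bbT && \text{(Theorem~\ref{t:aut})}\\
 &\iff (a,s) \in \fix(F) \text{ for some } a \in I
       && \text{(Proposition~\ref{p:key})}\\
 &\iff (\bbS,s) \Vdash \psi && \text{(Lemma~\ref{l:formula}).} \qedhere
\end{align*}
\end{proof}

\begin{rem}
If $\phi \in \MSO_\Lambda$, then the formulas $\delta_{a,c}$ mention only
liftings from $\Lambda$, and adequacy is needed only for such formulas. If
moreover $\Lambda$ is expressively complete in the sense of \cite{ESV}, then
each $\lambda_{a,c}$ is positively definable from $\Lambda$, and so
$\psi \in \muML_\Lambda$. Thus the version of the theorem for expressively
complete $\Lambda$ follows as well.
\end{rem}

\section{Characterizations without uniform constructions}\label{s:beyond}

The proof of Theorem~\ref{t:main} is complete, and we turn to
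Theorems~\ref{t:wpb} and~\ref{t:mon}. We keep $\phi$, $\bbA$ and
$\delta_{a,c}$ from the previous section. We will use the following standard
consequences of the existence of colimits of coalgebras \cite{Rutten}.

\begin{fact}\label{f:colim}
Behavioural equivalence is transitive. Any set of models has a disjoint union,
whose insertion maps are morphisms. It also admits morphisms into one model
that identify all equivalent points.
\end{fact}

\subsection{A criterion}

The \emph{type} $\tau(u)$ of a point $u$ is the set of states from which $\bbA$
has a run on some tree model whose root is equivalent to $u$. Equivalent points
have the same type. For a model $\bbS$ put
$K = \{(b,u) \in A \times S \mid b \in \tau(u)\}$.

\begin{lem}\label{l:crit}
Let $\bbS$ be a model and $F$ a monotone operator on $\psf(A \times S)$.
Suppose that the following hold for each $s \in S$, where $c = \col(s)$.
\begin{itemize}
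\item[(i)] If $(a,s) \in F(Y)$, then some cover of $(S,\sigma(s),Y \cup K)$
  satisfies $\delta_{a,c}$.
\item[(ii)] For every family $(Y_a)_{a \in A}$ there is a single cover
  $h : (X,\alpha) \to (S,\sigma(s))$ such that
  $(X,\alpha,(Y_a \cap K)_{[h]}) \nVdash \delta_{a,c}$ whenever
  $(a,s) \notin F(Y_a)$.
\end{itemize}
Then $(\bbS,s) \Vdash \phi$ iff $(a,s) \in \fix(F)$ for some $a \in I$.
\end{lem}

\begin{proof}
Let $N = \fix(F)$, with witnesses $E$ and $D$.

Suppose that $(a,s) \in N$ with $a \in I$. For each $w = (b,u) \in N$,
condition (i) gives a cover $h_w : (X_w,\alpha_w) \to (S,\sigma(u))$ and a map
$f_w : X_w \to A$ satisfying $\Delta(b,\col(u))$, such that
$(f_w(x),h_w(x)) \in E[w] \cup K$ for all $x$. For each $w = (b,u) \in K$,
choose a tree model $\bbT_w$ with root equivalent to $u$, and a run on it from
$b$. Now grow a tree model and a run, starting from a root labelled $(a,s)$.
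\begin{itemize}
\item At a node labelled $w \in K$, attach a copy of $\bbT_w$ with its run.
\item Give a node labelled $w = (b,u) \in N \setminus K$ the state $b$, the
  variables true at $u$, and the frame $(X_w,\alpha_w)$. Label its child $x$ by
  $(f_w(x),h_w(x))$.
\end{itemize}
An infinite branch either enters one of the copies or follows an $E$-path. So
we have a run from $a$, and the tree satisfies $\phi$. Map $\bbS$ and the
$\bbT_w$ into one model as in Fact~\ref{f:colim}. Send a node labelled $(b,u)$
to the image of $u$, and a node of a copy to the image of its original. This
map is a morphism, because each $h_w$ is a cover. Hence the root is equivalent
to $s$, and $(\bbS,s) \Vdash \phi$.

Suppose instead that $N$ is disjoint from $I \times \{s\}$. At each $u \in S$
choose a cover by (ii), taking for $Y_a$ the complement of $D[(a,u)]$. Let
$\bbT$ be the unravelling at $s$, and assume that it has a run $\rho$ from a
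state in $I$. The subtree at a node $t$ is the unravelling at $e(t)$, so every
pair $w_t = (\rho(t),e(t))$ lies in $K$. If $w_t \notin N$, then by the choice
of covers some child $tx$ has $w_{tx} \notin Y_{\rho(t)} \cap K$, and therefore
$w_t \mathrel{D} w_{tx}$. Since $w_\eps \notin N$, we obtain an infinite branch
along which $\rho$ is odd, a contradiction. So $\bbA$ rejects $\bbT$, and
$(\bbS,s) \nVdash \phi$.
\end{proof}

\subsection{Functors that preserve weak pullbacks}

If $\fun$ preserves weak pullbacks, then any two covers $h_1,h_2$ of a one-step
frame can be \emph{amalgamated}: their domains have covers $g_1,g_2$, defined
on a common frame, with $h_1 \circ g_1 = h_2 \circ g_2$. By induction, finitely
many covers of a frame have a common cover.

\begin{proof}[Proof of Theorem~\ref{t:wpb}]
Put $\alpha \in (\lambda_{a,c})_X(U)$ iff every cover of $(X,\alpha,U)$ has a
cover satisfying $\delta_{a,c}$. This is monotone in $U$. For naturality, let
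$f : (X,\alpha) \to (Y,\beta)$ be a cover. If $(Y,\beta,U)$ has the stated
property, then so does $(X,\alpha,U_{[f]})$, since covers compose. Conversely,
suppose that $(X,\alpha,U_{[f]})$ has the property, and let a cover of
$(Y,\beta,U)$ be given. Amalgamate it with $f$. The result covers
$(X,\alpha,U_{[f]})$, so it has a cover satisfying $\delta_{a,c}$. That is also
a cover of the given one.

Let $F$ and $\psi$ be given by Lemma~\ref{l:formula}. It remains to check the
conditions of Lemma~\ref{l:crit}. For (i), apply the definition of
$\lambda_{a,c}$ to the identity cover. For (ii), choose for each $a$ with
$(a,s) \notin F(Y_a)$ a cover of $(S,\sigma(s),Y_a)$ none of whose covers
satisfies $\delta_{a,c}$, and take a common cover of these. In both cases the
monotonicity of $\delta_{a,c}$ takes care of $K$.
\end{proof}

\subsection{The monotone $\mu$-calculus}

The monotone neighborhood functor $\mon$ sends $X$ to the set of upward closed
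families of subsets of $X$, with
$\mon f(\alpha) = \{Z \mid f^{-1}(Z) \in \alpha\}$. We have
$\alpha \in \Box_X(Z)$ iff $Z \in \alpha$, and $\Diamond$ is the dual of
$\Box$. For this functor, behavioural equivalence is neighborhood bisimilarity
\cite{HK}.

We borrow two ideas from \cite{ESVmon,ESV}: to work with surjective covers, and
to enlarge a model until it contains points of every type. The next lemma is
essentially the observation in \cite{ESV} that the supported companion of
$\mon$ preserves weak pullbacks.

\begin{lem}\label{l:amal}
Let $(X,\alpha)$ and $(Y,\beta)$ be one-step $\mon$-frames, and let
$R \subseteq X \times Y$ have surjective projections $\pi_1,\pi_2$. Suppose
that $R[Z] \in \beta$ for all $Z \in \alpha$, and $R^{-1}[Z'] \in \alpha$ for
all $Z' \in \beta$. Then some $\gamma \in \mon R$ makes both projections
covers. In particular, surjective covers can be amalgamated by surjective
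covers.
\end{lem}

\begin{proof}
Let $\gamma$ be the upward closure of the sets $\pi_1^{-1}(Z)$ with
$Z \in \alpha$ and $\pi_2^{-1}(Z')$ with $Z' \in \beta$. Clearly
$\alpha \subseteq \mon\pi_1(\gamma)$. If $\pi_1^{-1}(Z_0) \in \gamma$, then
$Z_0$ includes some $Z \in \alpha$, or some $R^{-1}[Z']$ with $Z' \in \beta$.
Either way $Z_0 \in \alpha$. The case of $\pi_2$ is symmetric. For surjective
covers $h_1,h_2$ of one frame, the relation
$R = \{(x,y) \mid h_1(x) = h_2(y)\}$ meets the hypotheses, since
$R[Z] = h_2^{-1}(h_1[Z])$ and symmetrically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mon}]
Let $\phi \in \MSO_{\{\Box\}}$ be invariant, and let $\Theta \subseteq \psf A$
be the set of all types of points in $\mon$-models. Call a one-step model
$(X,\alpha,U)$ \emph{$(a,c)$-good} if
\begin{itemize}
\item[(G1)] each of its surjective covers has a surjective cover satisfying
  $\delta_{a,c}$, and
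\item[(G2)] each set $U^\dagger(x)$ is included in a member of $\Theta$, and
  each member of $\Theta$ includes some $U^\dagger(x)$.
\end{itemize}
The \emph{description} of a one-step model is the conjunction of all formulas
$\Box\ell$ and $\Diamond\ell$ true in it, where $\ell$ ranges over the formulas
$\bigvee_{B \in \mathcal{B}} \bigwedge B$ with $\mathcal{B} \subseteq \psf A$.
There are only finitely many descriptions. Let $\lambda_{a,c}$ be the lifting
defined by the disjunction of the descriptions of the $(a,c)$-good models.
Lemma~\ref{l:formula} gives $F$ and a formula $\psi \in \muML_{\{\Box\}}$.

Both $\phi$ and $\psi$ are invariant. By Fact~\ref{f:colim}, it therefore
suffices to compare them on models $\bbS$ in which every member of $\Theta$ is
the type of a point. We check the conditions of Lemma~\ref{l:crit} for such a
model.

For (ii), let $(a,s) \notin F(Y_a)$. The one-step model
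$(S,\sigma(s),Y_a \cap K)$ satisfies (G2). It is not good, since otherwise
$\lambda_{a,c}$ would hold in it, and monotonicity would give
$(a,s) \in F(Y_a)$. So it has a surjective cover none of whose surjective
covers satisfies $\delta_{a,c}$. Amalgamate these finitely many covers by
Lemma~\ref{l:amal}.

For (i), let $(a,s) \in F(Y)$ and put $U' = Y \cup K$. Then $(S,\sigma(s),U')$
satisfies the description of some $(a,c)$-good model $(X,\alpha,U)$. Define
\[ R = \{(x,u) \in X \times S \mid U^\dagger(x) \subseteq U'^\dagger(u)\}. \]
Both projections are surjective, by (G2) and the assumption on $\bbS$. For
$Z \subseteq X$ let $\ell_Z = \bigvee_{x \in Z} \bigwedge U^\dagger(x)$. Its
truth set in $X$ includes $Z$, and its truth set in $S$ is $R[Z]$.
\begin{itemize}
\item If $Z \in \alpha$, then $\Box\ell_Z$ holds in $X$ and hence in $S$. So
  $R[Z] \in \sigma(s)$.
\item If $Z' \in \sigma(s)$, put $Z = X \setminus R^{-1}[Z']$. As $R[Z]$ is
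  disjoint from $Z'$, the formula $\Diamond\ell_Z$ fails in $S$ and hence in
  $X$. So $R^{-1}[Z'] \in \alpha$.
\end{itemize}
By Lemma~\ref{l:amal}, there is a frame $(R,\gamma)$ covering both $(X,\alpha)$
and $(S,\sigma(s))$. By (G1), it has a cover $g$ on which $\delta_{a,c}$ holds
under the valuation $U_{[\pi_1 \circ g]}$. By the definition of $R$, this
valuation is included in $U'_{[\pi_2 \circ g]}$. So $\pi_2 \circ g$ is the
cover required in (i).
\end{proof}

\section{Future work}

Two questions are left open by our arguments.
\begin{enumerate}
\item Does $\MSO_\fun/{\sim} \equiv \muML_\fun$ hold for every set functor?
  This was asked in \cite{ESV}. By Theorem~\ref{t:wpb}, the functor in a
  counterexample cannot preserve weak pullbacks.
\item Can Lemma~\ref{l:crit} be applied to logics with a uniform disjunctive
  basis? This would settle the question left open in \cite{EV}.
\end{enumerate}

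\end{document}
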